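\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\esup{\operatornamewithlimits{ess\,sup}}
\newcommand{\Mpl}{\mathcal{M}^+}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof for the Copson--Hardy superposition]{A short proof of the weight characterization for a superposition of the Copson and Hardy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gogatishvili, Mihula, Pick, Tur\v cinov\'a and \"Unver which describes the weights $u,v,w$ such that
\begin{equation*}
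\bigg(\int_a^b \bigg(\int_t^b \bigg(\int_a^s f(\tau)^p v(\tau)\,d\tau\bigg)^{\frac qp} u(s)\,ds\bigg)^{\frac rq} w(t)\,dt\bigg)^{\frac1r}\le C\int_a^b f(t)\,dt
\end{equation*}
for all $f\ge0$, where $0<p\le1$ and $0<q,r<\infty$. The proof rests on two elementary lemmas about monotone operators. Applied once, they give the two-weight Hardy inequality. Applied a second time, they give all four cases of the theorem together, with the conditions already in their integral form. No nondegeneracy of the weights is assumed.
\end{abstract}

\maketitle

\section{Introduction and the main result}

The aim of this paper is to show that the weighted inequality for the superposition of the Copson operator and the Hardy operator can be characterized with hardly more work than the Hardy inequality itself.

To be specific, let $-\infty\le a<b\le\infty$, $p\in(0,1]$ and $q,r\in(0,\infty)$. The question is for which weights $u,v,w$ on $(a,b)$ there is a constant $C$ such that
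\begin{equation}\label{main}
\bigg(\int_a^b \bigg(\int_t^b \bigg(\int_a^s f(\tau)^p v(\tau)\,d\tau\bigg)^{\frac qp} u(s)\,ds\bigg)^{\frac rq} w(t)\,dt\bigg)^{\frac1r}\le C\int_a^b f(t)\,dt
\end{equation}
for all nonnegative measurable $f$. Elementary substitutions put a weighted $L^{1/p}$-norm on the right-hand side, or interchange the two inner operators, and much of the literature uses one of these forms. We refer to \cite[Section~1]{GMPTU} for the substitutions and for applications to Sobolev embeddings, function spaces and bilinear inequalities.

Gogatishvili, Mustafayev and Persson \cite{GMP} treated the problem for nondegenerate weights, and Gogatishvili and Mustafayev \cite{GM} obtained conditions of a different form by reduction theorems. Prokhorov and Stepanov \cite{PS13}, \cite[Theorem~2.1]{PS16} reduced it to an ordinary Hardy inequality together with a condition on the norms of truncated Hardy operators. In the range corresponding to $r<1$, their truncations involve an auxiliary function built from $w$. For further criteria in this direction see \cite{Pr,SSh}.

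The explicit characterization considered here is due to Gogatishvili, Mihula, Pick, Tur\v cinov\'a and \"Unver \cite[Theorem~A]{GMPTU}. They discretize \eqref{main} and solve the discrete problems by the continuous and discrete Hardy inequalities and the Landau resonance theorem. They then convert the discrete conditions into integral ones, case by case, using summation and integration by parts. Mustafayev and Y{\i}lmaz \cite{MY} gave a shorter proof on $(0,\infty)$, under additional assumptions on the weights. It replaces the discrete Hardy inequality by the three-weight theorem for supremum operators from \cite{GOP}, and it still passes through discrete conditions which are compared with the integral ones in four cases.

We now state the theorem. By a \emph{weight} we mean any measurable function from $(a,b)$ to $[0,\infty]$, which includes the positive weights of \cite{GMPTU}. As in that paper, $0\cdot\infty=0$. We write
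\begin{equation*}
U(t)=\int_t^b u,\qquad W(t)=\int_a^t w,\qquad
V(t)=\begin{cases}
\big(\int_a^t v^{\frac1{1-p}}\big)^{\frac{1-p}p}&\text{if $p<1$,}\\[2pt]
\esup\limits_{s\in(a,t)}v(s)&\text{if $p=1$,}
\end{cases}
\end{equation*}
and we put $q^*=\frac q{1-q}$ if $q<1$ and $r^*=\frac r{1-r}$ if $r<1$.

\begin{thma}
Let $-\infty\le a<b\le\infty$, $p\in(0,1]$, $q,r\in(0,\infty)$, and let $u,v,w$ be weights. Inequality \eqref{main} holds with a finite constant precisely in the following cases.

\textup{(i)} $r\ge1$, $q\ge1$,
\begin{equation*}
C_1:=\sup_{t\in(a,b)}W(t)^{\frac1r}\esup_{s\in(t,b)}U(s)^{\frac1q}V(s)<\infty
\end{equation*}
and
\begin{equation*}
C_2:=\sup_{t\in(a,b)}\bigg(\int_t^b wU^{\frac rq}\bigg)^{\frac1r}V(t)<\infty;
\end{equation*}

\textup{(ii)} $r\ge1$, $q<1$, $C_2<\infty$ and
\begin{equation*}
C_3:=\sup_{t\in(a,b)}W(t)^{\frac1r}\bigg(\int_t^b U^{q^*}uV^{q^*}\bigg)^{\frac1{q^*}}<\infty;
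\end{equation*}

\textup{(iii)} $r<1$, $q\ge1$,
\begin{equation*}
C_4:=\bigg(\int_a^b W(t)^{r^*}w(t)\Big(\esup_{s\in(t,b)}U(s)^{\frac1q}V(s)\Big)^{r^*}dt\bigg)^{\frac1{r^*}}<\infty
\end{equation*}
and
\begin{equation*}
C_5:=\bigg(\int_a^b\bigg(\int_t^b wU^{\frac rq}\bigg)^{r^*}w(t)U(t)^{\frac rq}V(t)^{r^*}\,dt\bigg)^{\frac1{r^*}}<\infty;
\end{equation*}

\textup{(iv)} $r<1$, $q<1$, $C_5<\infty$ and
\begin{equation*}
C_6:=\bigg(\int_a^b W(t)^{r^*}w(t)\bigg(\int_t^b U^{q^*}uV^{q^*}\bigg)^{\frac{r^*}{q^*}}dt\bigg)^{\frac1{r^*}}<\infty.
\end{equation*}
In these four cases the best constant in \eqref{main} is equivalent to $C_1+C_2$, $C_2+C_3$, $C_4+C_5$ and $C_5+C_6$, respectively, up to factors depending only on $p,q,r$.
\end{thma}

The idea of the proof is to work with the function $h(t)$, the largest value that the inner superposition can take at the point $t$ when $\int_a^b f\le1$, and to compute it only at the very end. Lemma~\ref{L:lower} gives a lower bound and Lemma~\ref{L:upper} an upper bound in terms of $h$. Each uses one decomposition into level sets, and neither involves $p$, $q$, $u$ or $v$. Since the same $h$ serves in both, there are no local conditions to be converted into global ones. No weighted inequality is quoted. The only tools are monotone convergence and H\"older's inequality with its converse.

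The two decompositions are familiar devices. Testing on a sum of almost extremal functions, as in Lemma~\ref{L:lower}, is done in \cite{PS16,GMPTU,MY}, with the difference that we do not localize these functions. Cutting along the level sets of the function to be estimated, as in Lemma~\ref{L:upper}, is a classical method for Hardy operators; see Sawyer \cite{Sa} and Lai \cite{La}. The intermediate Theorem~\ref{T:aux} is a criterion of the Prokhorov--Stepanov type, and for $r\ge1$ it corresponds to a case of \cite[Theorem~2.1]{PS16}. Our contribution is the direct route from these devices to Theorem~A.

Section~\ref{S:background} contains the two lemmas and the Hardy inequality. Theorem~A is deduced in Section~\ref{S:proofs}.

\section{Background results on monotone operators}\label{S:background}

We start with notation. Let $\Mpl$ be the set of measurable functions from $(a,b)$ to $[0,\infty]$, and put
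\begin{equation*}
\B=\bigg\{f\in\Mpl:\int_a^b f\le1\bigg\},\qquad \|g\|_{r,w}=\bigg(\int_a^b g^rw\bigg)^{\frac1r}.
\end{equation*}
The relations $\lesssim$ and $\approx$ are understood in $[0,\infty]$. Their constants depend only on the exponents and, in Lemma~\ref{L:upper}, on $K$. Throughout this section $r\in(0,\infty)$ and $w\in\Mpl$ are arbitrary. Note that $r^*+1=\frac{r^*}r=\frac1{1-r}$ when $r<1$.

\begin{defi}
For $h\in\Mpl$, let
\begin{equation*}
[h]_{r,w}=\begin{cases}
\sup\limits_{t\in(a,b)}W(t)^{\frac1r}h(t)&\text{if $r\ge1$,}\\[6pt]
\big(\int_a^b W^{r^*}w\,h^{r^*}\big)^{\frac1{r^*}}&\text{if $r<1$.}
\end{cases}
\end{equation*}
The same expression with $\int_t^b w$ in place of $W(t)$ is denoted by $[h]'_{r,w}$.
\end{defi}

The integrable weights $w_n=\min\{w,n\}\chi_{(-n,n)}$ increase to $w$. By monotone convergence, $\|g\|_{r,w_n}\uparrow\|g\|_{r,w}$ and $[h]_{r,w_n}\uparrow[h]_{r,w}$. In the proofs of the two lemmas we therefore assume that $w$ is integrable, so that $W$ is bounded and continuous and $W(a+)=0$.

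\begin{lem}\label{L:lower}
Let $T\colon\Mpl\to\Mpl$ be such that each $Tf$ is nonincreasing, and $Tf\ge\lambda Tg$ whenever $f\ge\lambda g$ with $\lambda\in(0,\infty)$. Put $h(t)=\sup_{f\in\B}Tf(t)$. Then
\begin{equation*}
[h]_{r,w}\lesssim\sup_{f\in\B}\|Tf\|_{r,w}.
\end{equation*}
\end{lem}

\begin{proof}
Call the right-hand side $D$ and assume that it is finite. Since $Tf$ is nonincreasing, $W(t)^{1/r}Tf(t)\le D$ for all $f\in\B$ and $t\in(a,b)$. This settles the case $r\ge1$.

Let $r<1$. For each $k\in\Z$ with $2^k<\int_a^b w$, choose $x_k$ with $W(x_k)=2^k$. The sets $\{2^k<W\le2^{k+1}\}$ cover $\{W>0\}$. On the $k$th of them $h\le h(x_k)$, and the integral of $w$ over it is at most $2^k$. Hence
\begin{equation}\label{E:sum}
[h]_{r,w}^{r^*}\lesssim\sum_k\big(2^{\frac kr}h(x_k)\big)^{r^*}.
\end{equation}
Now let $k$ run over a finite set of these indices, take any $f_k\in\B$, and put
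\begin{equation*}
c_k=\big(2^{\frac kr}Tf_k(x_k)\big)^{r^*}\le D^{r^*},\qquad \sigma=\sum_kc_k.
\end{equation*}
If $\sigma>0$, then $f=\sigma^{-1}\sum_kc_kf_k$ belongs to $\B$, and $Tf\ge\sigma^{-1}c_kTf_k(x_k)$ on $(x_{k-1},x_k)$. Therefore
\begin{equation*}
D^r\ge\sum_k2^{k-1}\big(\sigma^{-1}c_kTf_k(x_k)\big)^r=\frac1{2\sigma^r}\sum_kc_k^r\,c_k^{1-r}=\frac{\sigma^{1-r}}2.
\end{equation*}
Thus $\sigma\lesssim D^{r^*}$ in any case. Taking the supremum over the $f_k$, and then over the finite sets of indices, we bound the sum in \eqref{E:sum} by a multiple of $D^{r^*}$.
\end{proof}

\begin{lem}\label{L:upper}
Let $K>1$, let $h\in\Mpl$ be nonincreasing, and let $\rho\colon\Mpl\to[0,\infty]$ satisfy
\begin{align}
\rho(f)\le\rho(f+g)&\le K\max\{\rho(f),\rho(g)\}&&\text{for $f,g\in\Mpl$,}\label{E:rho1}\\
\rho(f\chi_{(t,b)})&\le h(t)\int_a^b f&&\text{for $f\in\B$ and $t\in(a,b)$.}\label{E:rho2}
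\end{align}
Then, for every $f\in\B$, the function $G(t)=\rho(f\chi_{(t,b)})$ satisfies $\|G\|_{r,w}\lesssim[h]_{r,w}$.
\end{lem}

\begin{proof}
For an interval $E\subset(a,b)$ put $m(E)=(\inf_Eh)^r\int_Ew$. We first show that, for pairwise disjoint intervals $E_k$ and numbers $\alpha_k\ge0$,
\begin{equation}\label{E:intervals}
\sum_k\alpha_k^r\,m(E_k)\lesssim[h]_{r,w}^r\Big(\sum_k\alpha_k\Big)^r.
\end{equation}
If $r\ge1$, this holds because $m(E)\le\sup_E(h^rW)\le[h]_{r,w}^r$. If $r<1$, it follows from H\"older's inequality with exponents $\frac1r$ and $\frac1{1-r}$, since for an interval $E$ with left endpoint $x$,
\begin{equation*}
(1-r)\,m(E)^{\frac1{1-r}}=\big(\inf_Eh\big)^{r^*}\int_E\bigg(\int_x^tw\bigg)^{r^*}w(t)\,dt\le\int_EW^{r^*}w\,h^{r^*}.
\end{equation*}

We may assume that $[h]_{r,w}<\infty$. Then \eqref{E:intervals}, applied to the single interval $\{h=\infty\}$, shows that $w=0$ a.e.\ on that interval. By \eqref{E:rho1} and \eqref{E:rho2}, $G$ is nonincreasing, $G\le h$, and $G(b):=\rho(0)=0$. For $k\in\Z$ define
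\begin{equation*}
E_k=\{t\in(a,b):h(t)<\infty,\ K^k<G(t)\le K^{k+1}\},\qquad\alpha_k=\int_{E_k\cup E_{k-1}}f.
\end{equation*}
The $E_k$ are disjoint, possibly empty, intervals. Outside their union $G^rw=0$ a.e., and $\sum_k\alpha_k\le2$.

Fix $t\in E_k$, and let $s\in(t,b]$ be any point with $G(s)\le K^{k-1}$. Splitting $f\chi_{(t,b)}=f\chi_{(t,s]}+f\chi_{(s,b)}$ and using \eqref{E:rho1} and \eqref{E:rho2}, we get
\begin{equation*}
K^k<G(t)\le K\max\bigg\{h(t)\int_t^sf,\ K^{k-1}\bigg\},
\qquad\text{so}\qquad K^{k-1}\le h(t)\int_t^sf.
\end{equation*}
As $h(t)<\infty$, the last inequality also holds for the infimum $s_0$ of all such $s$. Moreover, $(t,s_0)\subset E_k\cup E_{k-1}$. Hence $K^{k-1}\le\alpha_kh(t)$ for every $t\in E_k$, and \eqref{E:intervals} gives
\begin{equation*}
\int_a^bG^rw\le\sum_kK^{(k+1)r}\int_{E_k}w\le K^{2r}\sum_k\alpha_k^r\,m(E_k)\lesssim[h]_{r,w}^r.\qedhere
\end{equation*}
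\end{proof}

Our first application of the lemmas is to the operator
\begin{equation*}
Pf(t)=\bigg(\int_a^tf^pv\bigg)^{\frac1p}.
\end{equation*}
The outcome is the classical two-weight Hardy inequality. See \cite{SiSt,GP} for its history and for other elementary proofs.

\begin{prop}\label{P:hardy}
For $p\in(0,1]$, $r\in(0,\infty)$ and $v,w\in\Mpl$,
\begin{equation*}
\sup_{f\in\B}\|Pf\|_{r,w}\approx[V]'_{r,w}.
\end{equation*}
\end{prop}

\begin{proof}
H\"older's inequality and its converse, applied to $f^p\in L^{1/p}$, give
\begin{equation*}
Pf(t)\le V(t)\int_a^bf\quad\text{for $f\in\B$},\qquad\sup_{f\in\B}Pf(t)=V(t).
\end{equation*}
By the reflection $t\mapsto-t$, both lemmas remain true when ``nonincreasing'', $\chi_{(t,b)}$ and $[\,\cdot\,]_{r,w}$ are replaced by ``nondecreasing'', $\chi_{(a,t)}$ and $[\,\cdot\,]'_{r,w}$. Apply them in this form with $T=P$, $h=V$, $\rho(f)=\|f\|_{p,v}$ and $K=2^{1/p}$, noting that $\rho(f\chi_{(a,t)})=Pf(t)$.
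\end{proof}

\section{Proofs}\label{S:proofs}

From now on, let
\begin{equation*}
Tf(t)=\bigg(\int_t^b(Pf)^qu\bigg)^{\frac1q},\qquad h(t)=\sup_{f\in\B}Tf(t).
\end{equation*}
By homogeneity, the best constant in \eqref{main} is $C=\sup_{f\in\B}\|Tf\|_{r,w}$, and $C=\infty$ exactly when the inequality fails. A second application of the lemmas gives an auxiliary characterization, from which Theorem~A can be read off.

\begin{thm}\label{T:aux}
Under the assumptions of Theorem~A,
\begin{equation}\label{E:aux}
C\approx\sup_{f\in\B}\|Pf\|_{r,wU^{r/q}}+[h]_{r,w}.
\end{equation}
\end{thm}

\begin{proof}
Since $Pf$ is nondecreasing, $Tf\ge U^{1/q}Pf$, so the first term on the right is at most $C$. By Lemma~\ref{L:lower}, $[h]_{r,w}\lesssim C$.

For the converse, put $\rho(f)=\|Pf\|_{q,u}$. As $P(f+g)\le2^{1/p}\max\{Pf,Pg\}$, condition \eqref{E:rho1} holds with $K=2^{1/p+1/q}$. Let $f\in\B$. The function $P(f\chi_{(t,b)})$ vanishes on $(a,t]$ and does not exceed $Pf$, so
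\begin{equation*}
G(t):=\rho(f\chi_{(t,b)})\le Tf(t)\le h(t)\int_a^bf.
\end{equation*}
This is \eqref{E:rho2}. Since $h$ is nonincreasing, Lemma~\ref{L:upper} yields $\|G\|_{r,w}\lesssim[h]_{r,w}$. Finally, for $s>t$ we have $Pf(s)^p=Pf(t)^p+P(f\chi_{(t,b)})(s)^p$, whence
\begin{equation*}
Tf(t)\lesssim U(t)^{\frac1q}Pf(t)+G(t).
\end{equation*}
Applying $\|\cdot\|_{r,w}$ and taking the supremum over $f\in\B$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
We evaluate both terms in \eqref{E:aux} by Proposition~\ref{P:hardy}. The first is equivalent to $[V]'_{r,wU^{r/q}}$, which by definition is $C_2$ if $r\ge1$ and $C_5$ if $r<1$.

For the second, note that $Tf(t)=\|Pf\|_{q,u\chi_{(t,b)}}$. Hence, uniformly in $t$,
\begin{equation}\label{E:h}
h(t)\approx[V]'_{q,u\chi_{(t,b)}}=
\begin{cases}
\sup\limits_{s\in[t,b)}U(s)^{\frac1q}V(s)&\text{if $q\ge1$,}\\[6pt]
\big(\int_t^bU^{q^*}uV^{q^*}\big)^{\frac1{q^*}}&\text{if $q<1$,}
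\end{cases}
\end{equation}
where the points $s<t$ were dropped from the supremum because $V$ is nondecreasing. This supremum equals the essential supremum over $(t,b)$. Indeed, if $t\le s<s'<b$, then $U^{1/q}V\ge U(s')^{1/q}V(s)$ on $(s,s')$, and $U(s')\uparrow U(s)$ as $s'\downarrow s$.

Substituting \eqref{E:h} into the definition of $[h]_{r,w}$, we obtain $C_1$, $C_3$, $C_4$ and $C_6$ in the cases (i), (ii), (iii) and (iv), respectively.
\end{proof}

\end{document}
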